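\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\begin{frontmatter}

\title{Regular and Dense Hypohamiltonian Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Hamiltonian graph is hypohamiltonian if all of its vertex-deleted subgraphs are Hamiltonian. Thomassen asked in 1978 whether such a graph can have minimum degree greater than 3, and examples were found only very recently. We prove that there are infinitely many $d$-regular hypohamiltonian graphs for every $d\ge 5$, which leaves 4 as the only undecided degree. We also prove that the connectivity of a hypohamiltonian graph can be linear in its order: for every $n\ge 200$ there is one of order $n$ whose connectivity exceeds $n/6-20$ and whose degrees differ by at most 41. Finally, we show that the constant $1/6$ is best possible among graphs whose degrees differ by $o(n)$.
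\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}
\noindent A graph $G$ is \emph{hypohamiltonian} if $G$ has no Hamiltonian cycle while $G-v$ has one for every vertex $v$. We write $n$, $\kappa(G)$, $\delta(G)$, and $\Delta(G)$ for the order, connectivity, minimum degree, and maximum degree of $G$. Graphs are simple unless stated otherwise.

Hypohamiltonian graphs are 3-connected, and Thomassen \cite{T78} proved that the planar ones always contain a vertex of degree 3. This applies, for instance, to the graphs of order 40 due to Jooyandeh, McKay, \"Osterg{\aa}rd, Pettersson, and Zamfirescu \cite{JMOPZ}. In the same paper of 1978, Thomassen asked which minimum degrees and connectivities are possible in general. He later found hypohamiltonian graphs with about $n^2/4$ edges \cite{T81}, but these too have cubic vertices. Hypohamiltonian graphs of arbitrarily high connectivity were constructed only in 2026 \cite{HC}; see also the related work of Lin and Wang \cite{LW} on deleting several vertices.

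Two questions now arise. The first is which degrees are possible for \emph{regular} hypohamiltonian graphs. There are many cubic examples, starting with the Petersen graph, but we know of no earlier example of any other degree. We construct infinitely many for every degree $d\ge 5$.

The second question is how large the minimum degree can be in terms of the order. Dirac's theorem gives $\delta<n/2$. For large regular graphs, a theorem of K\"uhn, Lo, Osthus, and Staden \cite{KLOS2} on 3-connected graphs gives $\delta<n/4$. We construct, for every $n\ge200$, a hypohamiltonian graph with $\kappa>n/6-20$ and $\Delta-\delta\le41$. We then prove a matching theorem of Dirac type: if $\Delta-\delta=o(n)$ and $\delta\ge(1/6+\varepsilon)n$, then a large graph is Hamiltonian as soon as all its vertex-deleted subgraphs are.

As in \cite{JMOPZ}, we first isolate a class of graphs that are non-Hamiltonian for an arithmetical reason, and then look for hypohamiltonian graphs inside it. Here the reason is a parity condition on the ends of paths. Some ingredients have been used before. Our ladder is a variant of the exclusive-or gadget of Garey, Johnson, and Tarjan \cite{GJT}. Large complete bipartite subgraphs appear in \cite{T81}. Controlling two-state gadgets by counting path ends at a separator appears in the work of Wang and Zhao \cite{WZ} on longest path transversals. The upper bound follows the method of robust components and balancing path systems from \cite{KLOS1,KLOS2}.

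Section~\ref{sec:hub} introduces three-hub graphs and proves that they are non-Hamiltonian. Section~\ref{sec:cycles} provides the tools for finding cycles in their vertex-deleted subgraphs. The two constructions are given in Section~\ref{sec:results} and the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:con} lists what remains open.

\section{Three-hub graphs}\label{sec:hub}
\noindent The \emph{ladder} is the graph on 19 vertices formed by two paths $t_1t_2t_3t_4t_5$ and $b_1b_2b_3b_4b_5$, the rungs $t_jm_jb_j$ for $j=1,3,5$, and the rungs $t_jr_jm_js_jb_j$ for $j=2,4$. For an ordering $(\alpha,\beta,\gamma)$ of the colours $1,2,3$, let $J(\alpha,\beta,\gamma)$ be the ladder coloured as follows (see Figure~\ref{fig:ladder}):
\[
\alpha:\ t_1,r_2,s_4,b_5;\qquad
\beta:\ b_1,s_2,t_3,b_3,r_4,t_5;\qquad
\gamma:\ \text{all other vertices}.
\]
The ladder has 22 edges, and each has exactly one end among the nine vertices of colour $\gamma$.

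\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=2cm,y=0.95cm,
 A/.style={circle,draw,fill=black,text=white,inner sep=0pt,minimum size=6.5mm},
 B/.style={circle,draw,fill=black!25,inner sep=0pt,minimum size=6.5mm},
 C/.style={circle,draw,inner sep=0pt,minimum size=6.5mm}]
\node[A] (t1) at (1,4) {$t_1$}; \node[C] (t2) at (2,4) {$t_2$};
\node[B] (t3) at (3,4) {$t_3$}; \node[C] (t4) at (4,4) {$t_4$};
\node[B] (t5) at (5,4) {$t_5$};
\node[B] (b1) at (1,0) {$b_1$}; \node[C] (b2) at (2,0) {$b_2$};
\node[B] (b3) at (3,0) {$b_3$}; \node[C] (b4) at (4,0) {$b_4$};
\node[A] (b5) at (5,0) {$b_5$};
\foreach \j in {1,...,5} \node[C] (m\j) at (\j,2) {$m_\j$};
\node[A] (r2) at (2,3) {$r_2$}; \node[B] (s2) at (2,1) {$s_2$};
\node[B] (r4) at (4,3) {$r_4$}; \node[A] (s4) at (4,1) {$s_4$};
\draw (t1)--(t2)--(t3)--(t4)--(t5) (b1)--(b2)--(b3)--(b4)--(b5);
\draw (t1)--(m1)--(b1) (t3)--(m3)--(b3) (t5)--(m5)--(b5);
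\draw (t2)--(r2)--(m2)--(s2)--(b2) (t4)--(r4)--(m4)--(s4)--(b4);
\end{tikzpicture}
\caption{The ladder $J(\alpha,\beta,\gamma)$, with $\alpha$ black, $\beta$ grey, and $\gamma$ white}
\label{fig:ladder}
\end{figure}

\begin{lem}\label{lem:ladder}
The two ends of any Hamiltonian path of $J(\alpha,\beta,\gamma)$ have the same colour.
\end{lem}

\begin{proof}
The sides of the bipartition have sizes 9 and 10, so a Hamiltonian path $P$ has no end of colour $\gamma$. In particular it contains $t_3m_3b_3$. Being connected, $P$ contains one of $t_2t_3,b_2b_3$ and one of $t_3t_4,b_3b_4$. Of these four edges it therefore contains either exactly $t_2t_3$ and $b_3b_4$, or exactly $b_2b_3$ and $t_3t_4$.

In the first case $P$ omits one of $t_2t_1,t_2r_2$ and one of $b_4s_4,b_4b_5$. The vertices $t_1,r_2,s_4,b_5$ have degree 2, so both ends of $P$ are among them and have colour $\alpha$. In the second case the ends are likewise among $b_1,s_2,r_4,t_5$ and have colour $\beta$.
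\end{proof}

A \emph{link} is a connected bipartite graph with sides of equal size, one side having one colour and the other side a different colour. For $q\ge1$, a \emph{$q$-core} is the disjoint union of the six ladders $J(\alpha,\beta,\gamma)$ and $3q$ links, $q$ for each pair of colours. It has $3q+6$ components.

A \emph{cover} of a graph is a set of disjoint paths containing all vertices. Its \emph{end vector} records the numbers of ends of colours 1, 2, and 3, where a one-vertex path has two ends. The cover is \emph{even} if all three numbers are even.

\begin{lem}\label{lem:parity}
Every cover of a $q$-core by $3q+6$ paths is even, and no cover by $3q+7$ paths is even.
\end{lem}

\begin{proof}
A Hamiltonian path of a link has one end on each side, and each colour occurs in $2q$ links. Together with Lemma~\ref{lem:ladder} this gives the first statement.

In a cover by $3q+7$ paths, one component is covered by two paths and every other by one. If that component is a ladder $J(\alpha,\beta,\gamma)$, its two paths have 17 edges in all, and hence $2\cdot9-17=1$ end of colour $\gamma$. If it is a link, it has two ends on each side instead of one. In both cases some colour has an odd total.
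\end{proof}

Put $\mathbf a=(a_1,a_2,a_3)=(3,2,2)$ and $p_i=q+a_i$, so that $p_1+p_2+p_3=3q+7$. A \emph{three-hub graph} is obtained from a $q$-core by adding disjoint vertex sets $X_i,Y_i$ ($i=1,2,3$) and some edges, subject to two conditions.

\begin{description}
\item[(H1)] $|X_i|=|Y_i|+p_i$ for each $i$.
\item[(H2)] Every added edge joins some $X_i$ to $Y_i$, to a core vertex of colour $i$, or to a set $X_j$ with $j\ne i$.
\end{description}

\begin{theo}\label{theo:nonham}
No three-hub graph is Hamiltonian.
\end{theo}

\begin{proof}
Suppose that $C$ is a Hamiltonian cycle. Let $z$ be the number of its edges inside $X_1\cup X_2\cup X_3$, and let $z_i$ of these meet $X_i$. Exactly $2|Y_i|$ edges of $C$ join $X_i$ to $Y_i$, so $2p_i-z_i$ join $X_i$ to the core. Thus $C$ induces a cover of the core with $2p_i-z_i$ ends of colour $i$, and this cover has $3q+7-z$ paths. Hence $z\le1$. The cover is even if $z=0$ and is not even if $z=1$. Either way Lemma~\ref{lem:parity} is contradicted.
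\end{proof}

\section{Cycles in vertex-deleted subgraphs}\label{sec:cycles}
\noindent Let $\Lambda$ be the union of the six ladders, and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the unit vectors. For a vertex $v$ of a three-hub graph define
\[
\mathbf u(v)=\begin{cases}
2\mathbf a-2\mathbf e_i,& v\in X_i;\\
2\mathbf a+2\mathbf e_i,& v\in Y_i;\\
2\mathbf a+\mathbf e_i-\mathbf e_j,& v\text{ has colour $i$ and lies in a link with colours }i,j;\\
2\mathbf a,& v\in V(\Lambda).
\end{cases}
\]
In the first three cases $\Lambda-v$ means $\Lambda$.

\begin{lem}\label{lem:covers}
For every $v$, the graph $\Lambda-v$ has a cover with end vector $\mathbf u(v)$ in which every path has at least one edge.
\end{lem}

\begin{proof}
The ladder $J(\alpha,\beta,\gamma)$ has the Hamiltonian paths
\begin{align*}
P_\alpha&=t_1m_1b_1\,b_2s_2m_2r_2t_2\,t_3m_3b_3\,b_4s_4m_4r_4t_4\,t_5m_5b_5,\\
P_\beta&=b_1m_1t_1\,t_2r_2m_2s_2b_2\,b_3m_3t_3\,t_4r_4m_4s_4b_4\,b_5m_5t_5,
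\end{align*}
whose ends have colour $\alpha$ and $\beta$, respectively.

Let $\mathbf c\in\{0,1,2,3\}^3$ have sum 5. We claim that any five of the ladders have a cover by such paths with end vector $2\mathbf c$. We must assign $c_i$ ladders to colour $i$, never assigning a ladder to its own colour $\gamma$. At most two ladders have the same $\gamma$, and $5-c_\gamma\ge2$ places are open to them. Ladders with two different values of $\gamma$ together have access to all five places. The claim follows from Hall's theorem. It therefore suffices to cover one ladder so that the rest of $\mathbf u(v)$ has the form $2\mathbf c$.

If $v\in X_i$, use $P_\alpha$ in any ladder, so that $\mathbf c=\mathbf a-\mathbf e_i-\mathbf e_\alpha$. If $v\in Y_i$, use $P_\alpha-t_2t_3-b_3b_4$, whose end vector is $(2,2,2)$, so that $\mathbf c=(2,1,1)+\mathbf e_i$. If $v$ has colour $i$ in a link with colours $i,j$, let $k$ be the third colour and use $P_\alpha-t_2t_3$ in $J(k,j,i)$. Its end vector is $\mathbf e_i+\mathbf e_j+2\mathbf e_k$, so that $\mathbf c=\mathbf a-\mathbf e_j-\mathbf e_k$.

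If $v$ lies in a ladder $J$, then any even cover of $J-v$ by two nontrivial paths will do, since each $a_i$ is 2 or 3. Such covers are as follows.
\begin{itemize}
\item If $v$ has colour $\alpha$ or $\beta$, delete it from one of $P_\alpha,P_\beta$ of which it is not an end.
\item If $v\in\{b_2,m_3,t_4\}$, take $P_\alpha-v$. If $v\in\{t_2,b_4\}$, take $P_\beta-v$.
\item If $v\in\{m_1,m_2\}$, delete it from the cycle through the first two rungs, and add the subpath of $P_\alpha$ from $t_3$ to $b_5$.
\item If $v\in\{m_4,m_5\}$, delete it from the cycle through the last two rungs, and add the subpath of $P_\alpha$ from $t_1$ to $b_3$.
\end{itemize}
In the first two cases the two new ends have equal colours. In the last two, each path has one end of colour $\alpha$ and one of colour $\beta$.
\end{proof}

A \emph{box} is a bipartite graph on at least nine vertices, at least four on each side, in which every vertex has at most one non-neighbour on the other side. The next lemma says that inside a box only the numbers of entering edges matter.

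\begin{lem}\label{lem:box}
Let a graph $G$ contain some disjoint boxes, and let $F$ be a set of edges of $G$, none of them in a box. Suppose that
\begin{enumerate}
\item[(a)] every vertex outside the boxes meets exactly two edges of $F$, and every vertex in a box meets at most one;
\item[(b)] for each box, with sides $X$ and $Y$, we have $\sum_{x\in X}d_F(x)-\sum_{y\in Y}d_F(y)=2(|X|-|Y|)$;
\item[(c)] the union of $F$ and the boxes is connected.
\end{enumerate}
Then $G$ is Hamiltonian.
\end{lem}

\begin{proof}
Consider a box with sides $X,Y$, and put $f=2-d_F$ on its vertices. Then $f$ takes values in $\{1,2\}$, and $f(X)=f(Y)$ by (b). By the max-flow min-cut theorem, the box has a spanning subgraph with degrees $f$ provided that
\[
f(S)\le f(Y\setminus T)+e(S,T)\qquad\text{for all }S\subseteq X,\ T\subseteq Y.
\]
If $|T|\ge3$, then $e(S,T)\ge2|S|\ge f(S)$. If $|S|\ge3$, then $e(S,T)\ge f(T)$, so the right side is at least $f(Y)=f(X)$. Otherwise $f(Y\setminus T)\ge4-|T|\ge2$. This settles $|S|\le1$, and for $|S|=2$ we add $e(S,T)\ge|T|$.

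So $F$ extends by edges of the boxes to a 2-factor of $G$. Choose such a 2-factor with as few cycles as possible. By (c), it is enough to show that each box lies on a single cycle. Suppose that some box does not. Let $U$ be the set of its vertices on one cycle meeting it, and let $W$ be the set of its other vertices. Call the edges of the 2-factor in this box \emph{inner}. Every vertex of the box meets one or two inner edges.

Let $xy$ and $x'y'$ be inner edges in $U$ and $W$, with $x,x'\in X$. Then $xy'$ or $x'y$ is a non-edge, as otherwise two cycles could be merged. We use only this property, which is symmetric in $U$ and $W$. Fixing $x'y'$, we see that two vertices meet all inner edges in $U$. Hence $|U|\le6$, and $|U|\le4$ if these edges are disjoint. The same holds for $W$.

As $|U|+|W|\ge9$, we may assume that $W$ contains a path $x'y'x''$ of inner edges, say with $y'\in Y$. For every inner edge $xy$ in $U$, the vertex $y$ is adjacent to $x'$ or $x''$, so $x$ must be the unique non-neighbour of $y'$. Thus $|U|\le3$. It follows that $|U|=3$ and $|W|=6$. But then $U$ also contains a path of two inner edges, and the same argument gives $|W|\le3$, a contradiction.
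\end{proof}

\section{Results}\label{sec:results}
\noindent We begin with the dense graphs, whose hubs are complete bipartite.

\begin{theo}\label{theo:dense}
For every $n\ge200$ there is a hypohamiltonian graph $G$ of order $n$ with $\kappa(G)>n/6-20$ and $\Delta(G)-\delta(G)\le41$.
\end{theo}

\begin{proof}
Let $q=1$ if $n$ is even and $q=2$ if $n$ is odd. Take the $q$-core whose links are single edges; it has $38+2q$ vertices of each colour. Choose $X_1,X_2,X_3$ as equal in size as possible with $|X_1|+|X_2|+|X_3|=(n-107-3q)/2$, and choose the $Y_i$ according to (H1). The total number of vertices is then $n$. Put $h=\min_i|X_i|$, so that $h\ge(n-117)/6>13$.

Join every vertex of $X_i$ to all of $Y_i$ and to all core vertices of colour $i$. For each pair $i\ne j$, add a matching of size $h$ between $X_i$ and $X_j$. The resulting graph $G$ is non-Hamiltonian by Theorem~\ref{theo:nonham}.

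The vertex set of $G$ is partitioned by three complete bipartite graphs with all sides of size at least $h$, and any two of them are joined by $h$ disjoint edges. So $\kappa(G)\ge h$. A vertex of $X_i$ has degree at most $|X_i|-p_i+38+2q+2\le h+41$, and all other degrees are at most $h+4$.

Now let $v$ be any vertex. The cover from Lemma~\ref{lem:covers}, together with what remains of the links, covers the core minus $v$. By the definition of $\mathbf u(v)$, it has exactly $2(|X_i\setminus\{v\}|-|Y_i\setminus\{v\}|)\le12$ ends of colour $i$. Join these ends to distinct vertices of $X_i\setminus\{v\}$, and let $F$ consist of these edges and the edges of the cover. Apply Lemma~\ref{lem:box} to $G-v$, with the three boxes induced by the sets $(X_i\cup Y_i)\setminus\{v\}$. Conditions (a) and (b) hold by construction, and (c) holds because at most one link contains $v$.
\end{proof}

To make a three-hub graph $d$-regular we shall join each $X_i$ to the core by exactly $dp_i$ edges. This allows about $d$ edges per component of the core, and the ladders need far more. A link, however, can make do with four. For $d\ge5$, many links therefore pay for the ladders.

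\begin{theo}\label{theo:regular}
For every $d\ge5$ there are infinitely many $d$-regular hypohamiltonian graphs.
\end{theo}

\begin{proof}
For $2\le m\le d$, let $B_m$ be $K_{d,d}$ with a matching of size $m$ removed. Its $2m$ vertices of degree $d-1$ are its \emph{ports}. Both $B_m$ and its vertex-deleted subgraphs are boxes.

{\bf The core.} Let $q\ge97$ be odd, and put
\[
w_{12}=w_{13}=\tfrac12d(q-35)+44,\qquad w_{23}=\tfrac12d(q-37)+44.
\]
Since $d\ge5$, these integers lie between $2q$ and $dq$. We can therefore take the $q$ links with colours $i,j$ to be graphs $B_m$ whose parameters $m$ add up to $w_{ij}$. Define the \emph{deficit} of a core vertex to be $d$ minus its degree in the core. The vertices of one colour in $\Lambda$ have total deficit $2(19d-44)$. So, with $\{i,j,k\}=\{1,2,3\}$, the total deficit in colour $i$ is
\[
38d-88+w_{ij}+w_{ik}=dp_i .
\]

{\bf The hubs.} For each colour $i$ we build a directed multigraph $D_i$. Put $N=dp_i$. The nodes of $D_i$ are $p_i$ \emph{sources}, one \emph{junction} for every 2-subset of $\{1,\dots,N\}$, and the core vertices of colour $i$. There are two kinds of arcs.
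\begin{itemize}
\item There are $N$ arc-disjoint directed paths, called \emph{lines}. Line $k$ starts at a source, passes through the junctions containing $k$ in any order, and ends at a core vertex. Exactly $d$ lines start at each source, and the number of lines ending at a core vertex is its deficit.
\item The junctions are given a cyclic order, and three parallel \emph{ring arcs} lead from each junction to the next.
\end{itemize}
Every junction has five incoming and five outgoing arcs. Replace it by a copy of $B_5$, attaching the incoming arcs to the five ports on one side and the outgoing arcs to the five ports on the other. Then forget all directions.

The resulting graph $G$ is simple and $d$-regular. Let $Y_i$ consist of the incoming sides of the junctions of $D_i$, and let $X_i$ consist of the outgoing sides and the sources. Then (H1) and (H2) hold, so $G$ is non-Hamiltonian by Theorem~\ref{theo:nonham}. Its order tends to infinity with $q$.

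{\bf Deleting a vertex.} Let $v\in V(G)$. We apply Lemma~\ref{lem:box} to $G-v$, the boxes being the junctions and the links, with $v$ removed. If $v$ is a junction port belonging to a line, call that line \emph{broken}. At most one line is broken.

Start with the edges of the cover from Lemma~\ref{lem:covers} as $F$, and mark the ends of its paths. In every link not containing $v$, mark one port on each side, avoiding the end of the broken line. If $v$ lies in a link, mark two ports on the side opposite to $v$. By the definition of $\mathbf u(v)$, the number of marked vertices of colour $i$ is $2p_i-2$ if $v\in X_i$, is $2p_i+2$ if $v\in Y_i$, and is $2p_i$ otherwise.

Fix $i$. For each marked vertex of colour $i$ choose an unbroken line ending there, and let $O$ be the set of these lines. This is possible because vertices of $\Lambda$ have deficit at least 2. For each source of $D_i$ other than $v$ choose two unbroken lines starting there, and let $I$ be the set of these lines. Add to $F$ all lines in $I\cap O$. Pair off as many lines $k\in I\setminus O$ with lines $l\in O\setminus I$ as possible. For each pair, add line $k$ up to the junction $\{k,l\}$ and line $l$ from that junction on. Add also one ring arc from each junction to the next.

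If $v$ does not lie in a junction of $D_i$, then $|I|=|O|$ and we are done with $D_i$. Otherwise let $z$ be the junction containing $v$.

If $v\in X_i$, two lines of $I\setminus O$ are left over. For each of them, add its first arc and continue along further ring arcs until $z$ is reached. At most three ring arcs are needed between two consecutive junctions, and only one is needed from $z$ to its successor. So the ring arcs can be chosen to avoid $v$. Now $F$ enters $z$ two more times than it leaves, as (b) requires.

If $v\in Y_i$, two lines of $O\setminus I$ are left over. For each of them, follow further ring arcs from $z$ to its last junction and add its last arc. Only one ring arc entering $z$ is needed, so again $v$ can be avoided and (b) holds at $z$.

Every other junction is entered and left equally often. Each source other than $v$ meets two edges of $F$, and each marked vertex has received exactly one edge from its hub. This gives (a), and also (b) for the links. Finally, the ring arcs connect all junctions of $D_i$, every source, path, and link is attached to a junction, and the links connect the three hubs. So (c) holds, and $G-v$ is Hamiltonian.
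\end{proof}

\section{The upper bound}\label{sec:upper}
\noindent We now show that the constant in Theorem~\ref{theo:dense} cannot be improved for graphs that are close to regular.

\begin{theo}\label{theo:upper}
For every $\varepsilon>0$ there are $\eta>0$ and $n_0$ such that every hypohamiltonian graph $G$ of order $n\ge n_0$ with $\Delta(G)-\delta(G)\le\eta n$ satisfies $\delta(G)\le(1/6+\varepsilon)n$.
\end{theo}

We need one result from the literature.

\begin{theo}[K\"uhn, Osthus, and Treglown \cite{KOT}]\label{theo:KOT}
For every $\mu>0$ there is $\tau>0$ such that the following holds for each $0<\nu\le\tau$ and all sufficiently large $m$. Let $D$ be a digraph on $m$ vertices with all in- and outdegrees at least $\mu m$. Suppose that for every set $S$ with $\tau m\le|S|\le(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ in-neighbours in $S$. Then $D$ has a directed Hamiltonian cycle.
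\end{theo}

Suppose that Theorem~\ref{theo:upper} fails. Then there is a sequence of hypohamiltonian graphs $G$ with $n\to\infty$ in which all degrees are $(\rho+o(1))n$ for a constant $\rho>1/6$. For the rest of this section, asymptotic notation refers to this sequence, $n$ is large, and we pass to subsequences freely.

Consider partitions of $V(G)$, along a subsequence, into $k$ \emph{parts} of size $\Omega(n)$ with $o(n^2)$ edges between different parts. Each part has at least $(\rho-o(1))n$ vertices, so $k\le5$. Fix a subsequence and a partition with $k$ maximum. We may assume that each part either splits into two \emph{sides} that each span $o(n^2)$ edges, or has no such splitting along any subsequence. In the first case we call the part \emph{bipartite}. Counting edges shows that its sides differ in size by $o(n)$ and have at least $(\rho-o(1))n$ vertices each. The sides and the non-bipartite parts are the \emph{classes}. There are at most five classes.

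An edge is \emph{ordinary} if it lies inside a non-bipartite part or joins the two sides of a bipartite part. All but $o(n)$ vertices meet $(\rho+o(1))n$ ordinary edges. Each remaining vertex has at least $n/30$ neighbours in some class, and we move it so that edges from it to that class become ordinary. All the properties above are preserved, and now every vertex meets at least $n/40$ ordinary edges.

\begin{lem}\label{lem:connect}
Let $H$ be the graph of ordinary edges on a part from which $o(n)$ vertices have been removed, and let $x,y$ be distinct vertices of $H$.
\begin{enumerate}
\item[(i)] There is an $x$--$y$ path of length $O(1)$ in $H$.
\item[(ii)] There is a Hamiltonian $x$--$y$ path in $H$ if the part is non-bipartite, or if the sides of $H$ have equal size and $x,y$ lie on different sides.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_\nu(S)$ be the set of vertices with at least $\nu n$ neighbours in $S$, in the graph $H$. We claim that for every $\tau>0$ there is $\nu>0$ such that $|N_\nu(S)|\ge|S|+\nu n$ whenever $S$ lies in a class $K$ of $H$ and $\tau n\le|S|\le|K|-\tau n$.

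Otherwise, along a subsequence, there are such sets $S$ and sets $T=N_\nu(S)$ with $\nu\to0$ and $|T|\le|S|+o(n)$. Only $o(n^2)$ adjacent pairs $(u,w)$ have $u\in S$ and $w\notin T$. Since almost all degrees in $H$ are $(\rho+o(1))n$, the same is true with $S$ and $T$ exchanged. So, apart from $o(n^2)$ exceptions, every edge meeting $S\cup T$ lies inside $S\cap T$ or joins $S\setminus T$ to $T\setminus S$. By the maximality of $k$, one of the sets $S\cap T$, $S\mathbin{\triangle}T$, and $V(H)\setminus(S\cup T)$ contains all but $o(n)$ vertices of $H$. The bounds on $|S|$ exclude the first and the last. Hence the part is bipartite. But then $T$ lies on the side opposite to $K$, and $S\mathbin{\triangle}T$ misses $K\setminus S$. This contradiction proves the claim.

We have $\delta(H)\ge n/50$. By the claim with $\tau=1/200$, the set of ends of walks of length $j\ge1$ from $x$ grows by $\nu n$ with each step until it misses fewer than $\tau n$ vertices of its class. At most two more steps reach $y$. This proves~(i).

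For (ii) in the non-bipartite case, replace each edge by two opposite arcs, and merge $x$ and $y$ into one vertex with the outgoing arcs of $x$ and the incoming arcs of $y$. In the bipartite case, the claim and the minimum degree give Hall's condition for $H-x-y$. Take a perfect matching of this graph and add the pair $xy$. Write each pair as $(u,w)$ with $u$ on the side of $x$, and draw an arc from $(u,w)$ to $(u',w')$ whenever $uw'\in E(H)$. In both cases the claim shows that Theorem~\ref{theo:KOT} applies to the digraph obtained, and a directed Hamiltonian cycle gives the required path.
\end{proof}

The \emph{flux} $\varphi(F)$ of an edge set $F$ has one coordinate for each part. For a bipartite part with sides $A,B$ it is the integer $\sum_{u\in A}d_F(u)-\sum_{u\in B}d_F(u)$. For a non-bipartite part $W$ it is $\sum_{u\in W}d_F(u)$ modulo 2. Flux is additive, and ordinary edges have flux zero. Let $\varphi^*$ be the flux that a Hamiltonian cycle would have; its coordinates are $2(|A|-|B|)$ and $0$, respectively.

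A \emph{linear forest} is a union of disjoint nontrivial paths. It defines a multigraph on the parts, in which each path is an edge joining the parts that contain its ends. The forest is \emph{linking} if this multigraph is connected.

\begin{lem}\label{lem:noforest}
No linking linear forest with $o(n)$ edges has flux $\varphi^*$.
\end{lem}

\begin{proof}
Let $F$ be such a forest. If it is empty, then $k=1$ and we replace it by one ordinary edge. Since $\varphi(F)=\varphi^*$, each part contains an even number of ends of $F$, so the multigraph has an Euler tour. This tour pairs up the ends in each part. Reserve one pair in each part. By Lemma~\ref{lem:connect}(i), we can join the other pairs one after another by ordinary paths of bounded length through unused vertices.

Let $x,y$ be the reserved pair of a part, and let $H$ be the graph of ordinary edges on $x$, $y$, and the unused vertices of that part. We claim that $H$ has a Hamiltonian $x$--$y$ path. For a non-bipartite part this is Lemma~\ref{lem:connect}(ii). In a bipartite part, all used vertices other than $x,y$ have degree 2, and the flux is still $\varphi^*$. Hence the sides of $H$ have equal size if $x,y$ lie on different sides. Otherwise the side containing $x$ and $y$ is larger by one, and we first step from $x$ to a neighbour in $H$. In both cases Lemma~\ref{lem:connect}(ii) applies. Adding these paths gives a Hamiltonian cycle of $G$, a contradiction.
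\end{proof}

\begin{lem}\label{lem:forest}
Let $C$ be a Hamiltonian cycle of $G-v$. Then there is a linking linear forest with $o(n)$ edges and flux $\varphi(C)$.
\end{lem}

\begin{proof}
Orient $C$, and let the \emph{type} of an edge be the ordered pair of classes containing its ends. Let $n_\lambda$ be the number of edges of type $\lambda$. We may assume that $n_\lambda/n$ tends to a limit $c_\lambda$, and we call $\lambda$ \emph{frequent} if $c_\lambda>0$. Let $\varphi_\lambda$ be the vector of integer coordinates of the flux of an edge of type $\lambda$.

Since $\varphi(C)=o(n)$, the numbers $z_\lambda=c_\lambda$ solve the system $\sum z_\lambda\varphi_\lambda=0$, where the sum is over the frequent types. The system has integer coefficients, so every real solution lies within bounded distance of a solution in even integers. Apply this to the solution $(1-\theta)nc_\lambda$, where $\theta\to0$ sufficiently slowly. We obtain an even solution $z_\lambda$ with $n_\lambda-z_\lambda\to\infty$ and $n_\lambda-z_\lambda=o(n)$.

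For each frequent type $\lambda$, the cycle $C$ has $\Omega(n)$ disjoint subpaths of bounded length whose first and last edges are distinct and of type $\lambda$. Choose one such subpath $R_\lambda$ for each frequent type, so that they are disjoint. For each frequent $\lambda$, delete from $C$ exactly $z_\lambda$ edges of type $\lambda$. Do this so that the first and last edges of the chosen subpaths are deleted and their other edges are kept. The remaining edges form a linear forest $F$ with $o(n)$ edges and flux $\varphi(C)$.

To see that $F$ is linking, divide the parts into two nonempty families. Every part meets a deleted edge. Going round $C$, we therefore find a path of $F$ or a deleted edge with its ends in different families. If it is a deleted edge, of type $\lambda$ say, then the interior of $R_\lambda$ is a path of $F$ with ends in the same two classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
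Let $C$ be a Hamiltonian cycle of $G-v$. If $v$ lies in a non-bipartite part, then $\varphi(C)=\varphi^*$, and Lemmas~\ref{lem:noforest} and~\ref{lem:forest} contradict each other. So all parts are bipartite, and $k\le2$ as there are at most five classes. Name the sides $A_i,B_i$ so that $\sigma_i=|A_i|-|B_i|\ge0$. The flux $\varphi(C)$ is obtained from $\varphi^*$ by adding 2 to the first coordinate if $v\in B_1$, and by subtracting 2 if $v\in A_1$.

If $k=1$, Lemma~\ref{lem:forest} gives a linear forest of flux $2\sigma_1+2>0$. It has an edge inside $A_1$, and deleting this edge contradicts Lemma~\ref{lem:noforest}.

So let $k=2$, with $\sigma_1\ge\sigma_2$. Edges between the two parts are \emph{crossing} and have flux $(\pm1,\pm1)$. All other edges have flux $(0,0)$, $(\pm2,0)$, or $(0,\pm2)$. Call a path \emph{odd} if it has an odd number of crossing edges. A linear forest is linking exactly when it has an odd path, and deleting a non-crossing edge preserves this property.

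{\bf Case 1: $\sigma_1=\sigma_2=0$.} Two crossing edges of opposite flux would be disjoint and would form a linking forest of flux $\varphi^*$. So there are no such edges, and the fluxes of all crossing edges agree in one coordinate. After renaming parts and sides, every crossing edge meets $A_1$. Lemma~\ref{lem:forest} with $v\in A_1$ gives a linking forest of flux $(-2,0)$. It must contain an edge of flux $(-2,0)$, and deleting this edge contradicts Lemma~\ref{lem:noforest}.

{\bf Case 2: $\sigma_1\ge1$.} Lemma~\ref{lem:forest} with $v\in B_1$ gives a linking forest $F$ of flux $(2\sigma_1+2,2\sigma_2)$. By Lemma~\ref{lem:noforest} it has no edge of flux $(2,0)$. Call a crossing edge of $F$ \emph{positive} if it meets $A_1$, and \emph{negative} otherwise. The positive edges outnumber the negative ones by at least $2\sigma_1+2\ge4$.

Call a pair of positive edges \emph{good} if, together with at most one non-crossing edge of $F$, it has flux $(2,0)$. Every positive edge belongs to a good pair. This is clear if both fluxes $(1,1)$ and $(1,-1)$ occur in $F$. If only $(1,1)$ occurs, then $F$ has an edge of flux $(0,-2)$, because the first coordinate of $\varphi(F)$ exceeds the second. If only $(1,-1)$ occurs, then $F$ has an edge of flux $(0,2)$, because the coordinates have positive sum. In these two situations all pairs of positive edges are good.

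By Lemma~\ref{lem:noforest}, deleting a good pair leaves no odd path. The number of crossing edges in $F$ is even, so $F$ has at least two odd paths. Hence it has exactly two, and each good pair has one edge on each of them. Moreover, each of these edges splits its path into two pieces that are not odd.

Thus all positive edges lie on these two paths. If we number the crossing edges along either path, every positive edge gets an odd number, and so all even numbers go to negative edges. The positive edges therefore outnumber the negative ones by at most 2. This contradiction completes the proof.
\end{proof}

\section{Conclusions}\label{sec:con}
\noindent Regular hypohamiltonian graphs are now known for every degree $d\ge3$ except $d=4$. Our construction does not reach this case. It needs links that are attached to the rest of the graph by fewer than $d$ edges, whereas a 3-connected 4-regular graph is 4-edge-connected.

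By Theorem~\ref{theo:dense}, the largest minimum degree and the largest connectivity of a hypohamiltonian graph of order $n$ are both $\Theta(n)$. For graphs with $\Delta-\delta=o(n)$, Theorem~\ref{theo:upper} shows that both are $(1/6+o(1))n$. We expect the same value without any assumption on $\Delta$, but we have not proved this. The assumption is used to split the graph into at most five well-connected parts, and general graphs need not have such a decomposition.

\end{document}
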